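\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\di}{\partial}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Qu}{\mathcal{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Inversion of spherical means on two-point homogeneous spaces, and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finch, Haltmeier and Rakesh recover a function supported in a Euclidean ball from its means over spheres centered on the boundary by a filtered back-projection. We prove an explicit formula of this kind in every simply connected two-point homogeneous space, including the complex, quaternionic and Cayley spaces. The function may extend beyond the ball, by an amount which is sharp. The formula also holds for functions supported in an ellipsoid, with centers on its boundary. Conversely, a Riemannian manifold whose small balls admit such formulas is locally two-point homogeneous.
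\end{abstract}

\section{Introduction and Statement of Results}

In thermoacoustic and photoacoustic tomography one measures the means $(\M f)(p,r)$ of an unknown function $f$ over spheres whose centers $p$ lie on a surface $S$; see \cite{KK}. Suppose that $S$ bounds a ball $B\subset\R^n$ of radius $R$, and that $f$ is smooth with support in $\overline B$. Inversion formulas for odd $n$ were found by Finch, Patch and Rakesh \cite{FPR}. For even $n$, Finch, Haltmeier and Rakesh \cite{FHR} proved that in $B$
\begin{equation}\label{FHR}
f(x)=\frac{1}{c_nR}\,\Delta_x\int_S\int_0^{2R}\log\bigl|r^2-|x-p|^2\bigr|\,(rD^{n-2}r^{n-2}\M f)(p,r)\,dr\,dS(p),
\end{equation}
where $D=(2r)^{-1}\di_r$ and $c_n=(-1)^{n/2-1}2(n/2-1)!\,\pi^{n/2}$. They also gave a companion formula with the Laplacian moved onto the data. Kunyansky \cite{Kun} independently found a different formula for all $n$.

These results have been extended to ellipsoids in $\R^n$ by Natterer \cite{Nat}, Palamodov \cite{Pal}, Salman \cite{Sal} and Haltmeier \cite{Hal}, and to some other algebraic sets of centers in \cite{Pal}. Agranovsky and Kunyansky \cite{AK} showed that, among smooth convex domains in $\R^n$, the universal back-projection formula is exact only for ellipsoids. Antipov, Estrada and Rubin \cite{AER} treated balls in the sphere and in real hyperbolic space, and suggested going on to more general Riemannian spaces. Their argument, like that of \cite{FHR}, uses the fact that the points equidistant from two given points form a hyperplane. This is special to constant curvature, and we know of no earlier explicit formula beyond that case. In this paper we determine all the geometries in which the theorem of \cite{FHR} holds, and we weaken its hypothesis on the support.

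We need some notation. On a Riemannian manifold $X$ of dimension $n\ge2$, with distance $d$, put
\[
(\Ra f)(p,r)=\int_{d(y,p)=r}f(y)\,dS(y).
\]
Until Theorem \ref{thm:conv}, $X$ is a simply connected two-point homogeneous space, that is, $\R^n$ or a symmetric space of rank one. Then $\Ra f$ and $\M f$ differ by a factor depending only on $r$. There are a real number $\kappa$ and an integer $m$ such that the Jacobi operator of each unit vector $u$ equals $\kappa$ on a $2m$-dimensional subspace of $u^\perp$, and $4\kappa$ on its orthogonal complement in $u^\perp$. We take $m=0$ in constant curvature, hence whenever $n$ is odd. For the complex, quaternionic and Cayley spaces, projective or hyperbolic, $m$ is $n/2-1$, $n/2-2$ and $4$ respectively.

Let $\sn''+\kappa\sn=0$, $\sn0=0$, $\sn'0=1$, and $\cs=\sn'$. The diameter $L$ of $X$ is $\pi/(2\sqrt\kappa)$ if $\kappa>0$ and is infinite otherwise. Put
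\[
\ell(t)=\begin{cases}\log|t|,& n\text{ even},\\ \frac\pi2\sgn t,& n\text{ odd},\end{cases}
\qquad \epsilon_n=(-1)^{\lfloor (n-1)/2\rfloor},\qquad l=\lfloor n/2\rfloor,
\]
and define operators in the variable $r\in(0,L)$ by
\begin{gather*}
D=\frac{1}{2\sn r\cs r}\,\di_r,\qquad (\Lambda u)(r)=\int_0^L\ell(\sn^2r-\sn^2s)\,u(s)\,ds,\\
\F=(\cs r)^2\,D^{l}\,(\cs r)^{2m}\,D^{n-l}\,\Lambda .
\end{gather*}

\begin{theorem}\label{thm:ball}
Let $B\subset X$ be the open ball with center $o$ and finite radius $R\le L/2$, and let $S=\di B$. Let $x\in B$ and $\rho=d(o,x)$. If $f\in C^\infty(X)$ has support in the open ball of radius $2R-\rho$ about $o$, then
\begin{equation}\label{ball}
f(x)=\frac{\epsilon_n}{\pi^n}\,\frac{\sn^2R-\sn^2\rho}{\sn R\,\cs R}\int_S(\F\Ra f)(p,d(x,p))\,dS(p).
\end{equation}
In particular, \eqref{ball} holds throughout $B$ if $\supp f\subset\overline B$. If $R<L/2$ and $x\ne o$, the radius $2R-\rho$ cannot be increased.
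\end{theorem}

The condition $R\le L/2$ is needed only for compact $X$, where larger balls contain closed geodesics. In the flat case we obtain the formulas of \cite{FHR} under the weaker hypothesis.

\begin{corollary}\label{cor}
Let $X=\R^n$ and $|x|<R$, and let $f$ be smooth with support in $\{|y|<2R-|x|\}$. Then
\begin{align*}
f(x)&=\frac{\epsilon_n}{4\pi^nR}\,\Delta_x\int_S(D^{n-2}\Lambda\Ra f)(p,|x-p|)\,dS(p)\\
&=\frac{\epsilon_n}{4\pi^nR}\int_S(D^{n-2}\Lambda\Ra\Delta f)(p,|x-p|)\,dS(p).
\end{align*}
\end{corollary}

If $\supp f\subset\overline B$, the data vanish to infinite order at $r=0$. For even $n$, integration by parts then turns the first line into \eqref{FHR}, and the Darboux equation turns the second into its companion. In constant curvature the larger support could also be extracted from the kernel computations in \cite{AER,Pal}.

The next result replaces the ball by an ellipsoid. If $\kappa=0$, let $\Qu$ be the space of real polynomials of degree at most two. Otherwise let $\Qu$ be spanned by $1$ and the functions $\sn^2d(q,\cdot)$, $q\in X$. An \emph{ellipsoid} is a nonempty set $E=\{h<0\}$, where $h\in\Qu$ and $\{h\le0\}$ is compact with diameter less than $L$. In the complex spaces, for example, ellipsoids are defined by Hermitian forms in the homogeneous coordinates. (In nonzero constant curvature this definition gives only balls.)

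\begin{theorem}\label{thm:ell}
Let $E=\{h<0\}$ be an ellipsoid in $X$, let $S=\di E$, and let $f\in C_c^\infty(E)$. Then, for $x\in E$,
\begin{equation}\label{ell}
f(x)=-\frac{2\epsilon_n}{\pi^n}\,h(x)\int_S(\F\Ra f)(p,d(x,p))\,\frac{dS(p)}{|\nabla h(p)|}.
\end{equation}
\end{theorem}

Now let $X$ be any smooth Riemannian manifold. We say that a small geodesic ball $B$, with radius $R$ and boundary $S$, \emph{admits a back-projection formula} if
\begin{equation}\label{general}
W(x)f(x)=\Delta_x^j\int_S(F\Ra f)(p,d(x,p))\,dS(p),\qquad f\in C_c^\infty(B),\ x\in B,
\end{equation}
for some nowhere vanishing function $W$, some integer $j\ge0$, and some classical pseudodifferential operator $F$ of order $n-1-2j$ on $(0,2R)$. All three may depend on the ball in any way. Formula \eqref{FHR}, its companion, and \eqref{ball} are of this form.

\begin{theorem}\label{thm:conv}
For a connected Riemannian manifold $X$ of dimension $n\ge2$, the following are equivalent.
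\begin{enumerate}
\item Every point is the center of arbitrarily small balls which admit a back-projection formula.
\item $X$ is locally isometric to a two-point homogeneous space.
\end{enumerate}
\end{theorem}

For example, no sufficiently small ball in a nonsymmetric Damek--Ricci space \cite{DR} admits such a formula, although spherical means there satisfy the Darboux equation. Theorem \ref{thm:conv} makes no assertion about filters $F$ which vary with the center $p$.

The plan of combining Green's formula with a symmetry of a boundary integral is due to Kunyansky \cite{Kun}, who used Bessel expansions for the Helmholtz equation. We apply it to an explicit fundamental solution of $\Delta_x-\Delta_y$ on $X\times X$, which is classical in the flat case \cite{GS}. The symmetry comes from a uniqueness theorem in the spirit of \'Asgeirsson's mean value theorem \cite[Ch.~II]{Hel}.

Section \ref{sec:means} contains the proofs of Theorems \ref{thm:ball} and \ref{thm:ell} and of Corollary \ref{cor}. Theorem \ref{thm:conv} is proved in Section \ref{sec:conv}.

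\section{Spherical Means}\label{sec:means}

In this section $X$ is simply connected and two-point homogeneous, $K$ is the group of all isometries fixing $o$, and $z(x,p)=\sn^2d(x,p)$. The function $z$ is real analytic on $X\times X$. Spheres of radius $r$ have area $A(r)=|S^{n-1}|\sn^{n-1}r\,\cs^{n-1-2m}r$, so in either variable
\begin{equation}\label{lapz}
|\nabla z|^2=4z(1-\kappa z),\qquad \Delta z=2n-4(n-m)\kappa z .
\end{equation}

We use two further standard facts. The first is that any two unit vectors $u,v\in T_oX$ are interchanged by an element of $K$. This follows from Kostant's double transitivity theorem; see \cite[\S8.11]{Wal} and \cite{BV}. The second is the law of cosines (see \cite{Hsi}):
\begin{equation}\label{cos}
\begin{split}
z(\exp_o\rho u,\exp_o tv)={}&\sn^2\rho\,\cs^2t+\cs^2\rho\,\sn^2t\\
&-2\ip uv\sn\rho\,\cs\rho\,\sn t\,\cs t+\kappa|v'|^2\sn^2\rho\,\sn^2t ,
\end{split}
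\end{equation}
where $v'$ is the projection of $v$ on the $2m$-dimensional subspace attached to $u$.

By \eqref{cos}, $\Qu$ is finite dimensional, and along a unit speed geodesic each $g\in\Qu$ is a combination of $1$, $\sn t\cs t$ and $\sn^2t$. These three functions satisfy
\[
\sn r\,(g'(r)+g'(0))=2\cs r\,(g(r)-g(0)).
\]
Apply this on a minimizing geodesic from $x$ to $p$. Writing $V^g_x$ for differentiation along $\nabla g$ in the variable $x$, we obtain
\begin{equation}\label{transfer}
(V_p^g-V_x^g)\,z(x,p)=4\,(g(p)-g(x))\,(1-\kappa z(x,p)),\qquad g\in\Qu .
\end{equation}

The main object is the kernel
\[
k(z,w)=\frac{\epsilon_n}{4\pi^n}\,\di_z^{\,l-1}\bigl[(1-\kappa z)^m\ell^{(n-l)}(z-w)\bigr].
\]
Since $D$ is differentiation with respect to $\sn^2r$, for $0<r<L$ we have
\begin{equation}\label{filter}
\int_X\bigl[(1-\kappa z)k_z\bigr](\sn^2r,z(y,p))\,f(y)\,dy=\frac{\epsilon_n}{4\pi^n}(\F\Ra f)(p,r).
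\end{equation}

For $p,q\in X$ put $k_{p,q}(x,y)=k(z(x,p),z(y,q))$, on the set where $d(x,p)+d(y,q)<2L$. On this set the only critical zero of $Q=z(x,p)-z(y,q)$ is $(p,q)$, so $k_{p,q}$ is a well defined distribution away from that point. Near $(p,q)$ use the coordinates $\xi=(\sn r)\theta$ for $x=\exp_pr\theta$, and similarly $\zeta$ for $y$. Then $Q=|\xi|^2-|\zeta|^2$, and $k_{p,q}$ is a sum of homogeneous distributions on $\R^{2n}\setminus\{0\}$ of degree at least $2-2n$. We extend each one homogeneously across the origin.

The family $k_{p,q}$ is equivariant under pairs of isometries, and so depends smoothly on $(p,q)$. By radial mollification it is a limit of smooth functions of the two distances. Hence $\Delta_pk_{p,q}=\Delta_xk_{p,q}$ and $\Delta_qk_{p,q}=\Delta_yk_{p,q}$.

\begin{pr}\label{pr:fund}
We have $k(w,z)=-k(z,w)$,
\begin{equation}\label{euler}
(1-\kappa z)k_z+(1-\kappa w)k_w=\kappa(n-1-m)k,
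\end{equation}
and $(\Delta_x-\Delta_y)k_{p,q}=\delta_p(x)\delta_q(y)$.
\end{pr}

\begin{proof}
If $n$ is odd, $k$ is a multiple of the odd distribution $\delta^{(n-2)}(z-w)$. If $n$ is even,
\begin{equation}\label{keven}
4\pi^nk=(\di_z\di_w)^{l-1}\,\frac{(1-\kappa z)^m}{z-w}
\end{equation}
in the principal value sense. The quotient $[(1-\kappa z)^m-(1-\kappa w)^m]/(z-w)$ is zero or a polynomial of degree $m-1<l-1$, so it is annihilated by $(\di_z\di_w)^{l-1}$. This proves antisymmetry.

In both parities $\ell'$ is a linear combination of $(t\pm i0)^{-1}$. Thus $k$ is a combination of the two boundary values of a rational function, namely $(z-w)^{1-n}$ or \eqref{keven}. A differential equation with polynomial coefficients may therefore be checked on that rational function. For $\kappa\neq0$ it is homogeneous of degree $m+1-n$ in $(1-\kappa z,1-\kappa w)$, and for $\kappa=0$ it depends only on $z-w$. This gives \eqref{euler}.

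By \eqref{lapz}, $\Delta$ acts on functions of $z$ as $4T_{n,m}$, where
\[
T_{n,m}=z(1-\kappa z)\di_z^2+\bigl(\tfrac n2-(n-m)\kappa z\bigr)\di_z .
\]
We claim that $T^z_{n,m}k=T^w_{n,m}k$, the superscript showing the variable. For $m=0$ this follows by differentiating $(z-w)^{1-n}$. For even $n$, the relation $\di_zT_{n,m}=(T_{n+2,m}-(n-m)\kappa)\di_z$ reduces the claim to the same equation for $T_{2,m}$ and $(1-\kappa z)^m/(z-w)$. That equation follows from
\begin{gather*}
T_{2,m}\circ(1-\kappa z)^m=(1-\kappa z)^m\,(T_{2,-m}-m\kappa),\\
(T^z_{2,-m}-T^w_{2,m})\frac1{z-w}=\frac{m\kappa}{z-w}.
\end{gather*}

Hence $(\Delta_x-\Delta_y)k_{p,q}$ is supported at $\xi=\zeta=0$. As $\eps\to0$, the distribution $\eps^{2n-2}k_{p,q}(\eps\xi,\eps\zeta)$ tends to
\[
k^0=\frac{\epsilon_n}{4\pi^n}\ell^{(n-1)}(Q)=\frac1{4\pi^n}\int_0^\infty\tau^{n-2}\sin(\tau Q)\,d\tau ,
\]
and the rescaled operator $\Delta_x-\Delta_y$ tends to $\Box=\Delta_\xi-\Delta_\zeta$. Derivatives of $\delta$ would blow up under this scaling. So $(\Delta_x-\Delta_y)k_{p,q}=C\delta=\Box k^0$ for a constant $C$. To find it, test against $G=e^{-|\xi|^2-|\zeta|^2}$. Since $\Box G=4QG$ and $\int e^{i\tau Q}G=\pi^n(1+\tau^2)^{-n/2}$,
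\[
C=n\int_0^\infty\tau^{n-1}(1+\tau^2)^{-n/2-1}\,d\tau=1 .\qedhere
\]
\end{proof}

Under integral signs we now write $z=z(x,p)$ and $w=z(y,p)$, and $\delta(x,y)$ denotes the kernel of the identity. Let $E$ be a bounded domain with smooth boundary $S$ and outer normal $\nu$. Let $\Omega\subset X\times X$ be an open set which meets the diagonal only inside $E\times E$, and on which $d(x,p)+d(y,p)<2L$ for all $p\in\overline E$. For $\Phi\in C_c^\infty(\Omega)$, the smooth function $U(p,q)=\ip{k_{p,q}}\Phi$ satisfies $(\Delta_p-\Delta_q)U=\Phi$. The vector field $(\nabla_pU-\nabla_qU)(p,p)$ has divergence $\Phi(p,p)$, because the mixed derivatives cancel. Integration over $E$ gives
\begin{equation}\label{green}
\delta(x,y)=\int_S(k_z\,\di_\nu z-k_w\,\di_\nu w)\,dS(p)\qquad\text{in }\Omega .
\end{equation}

\begin{pr}\label{pr:unique}
Let $a\le L$ and $\Omega_a=\{(x,y):d(o,x)+d(o,y)<a\}$. Let $N$ be a real distribution on $\Omega_a$ which is invariant under the diagonal action of $K$ and satisfies $N(y,x)=-N(x,y)$ and $\Delta_xN=\Delta_yN$. Then $N=0$.
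\end{pr}

\begin{proof}
Convolution in both variables with a radial mollifier preserves the hypotheses, with $a$ slightly smaller. So we may assume that $N$ is smooth. If $d(o,x)=d(o,y)$, an element of $K$ interchanges $x$ and $y$, and therefore $N(x,y)=0$.

We show first that $N$ vanishes to infinite order at $(o,o)$. Otherwise let $P$ be the lowest nonzero homogeneous term of its Taylor series in $(\xi,\zeta)$. Then $\Box P=0$, and $P$ vanishes on the cone $Q=0$. So $P=Q^jP_1$ with $j\geq1$ and $P_1$ not divisible by $Q$. This contradicts
\[
0=\Box P=4j(j-1+n+\deg P_1)Q^{j-1}P_1+Q^j\Box P_1 .
\]

In polar coordinates $\Delta=\di_\rho^2+(A'/A)\di_\rho+\Delta_\rho$, where the $\Delta_\rho$ are $K$-invariant operators on the unit sphere of $T_oX$. By the interchange property, every $K$-invariant operator on that sphere has a symmetric Schwartz kernel. Applied to products, this shows that the $\Delta_\rho$ commute with each other and with the round Laplacian. They therefore have a common orthonormal basis of real eigenfunctions $Y$, and the eigenvalues $\lambda(\rho)$ are $O(\rho^{-2})$ as $\rho\to0$. The function $u(\rho,y)=\int N(\exp_o\rho\theta,y)Y(\theta)\,d\theta$ vanishes when $d(o,y)=\rho$, and
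\[
u_{\rho\rho}+(A'/A)u_\rho+\lambda(\rho)u=\Delta_yu .
\]

Fix $a'<a$, and for $0<\rho<a'$ put
\[
e(\rho)=\int_{d(o,y)\le\min(\rho,\,a'-\rho)}\bigl(u_\rho^2+|\nabla_yu|^2+\rho^{-2}u^2\bigr)\,dy .
\]
Differentiate and integrate by parts. For $\rho<a'/2$ the boundary integrand is $(u_\rho+\di_\nu u)^2+|\nabla_{\rm tan}u|^2+\rho^{-2}u^2$, which is zero. For $\rho>a'/2$ it is nonpositive. Hence $e'\le Ce/\rho$. Since $e$ vanishes to infinite order at $0$, it vanishes identically. Thus $N=0$ where $d(o,y)\le d(o,x)$, and antisymmetry gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Since $4R\le2L$, formula \eqref{green} holds with $E=B$ and $\Omega=\Omega_{2R}$. This set contains no point $(p,p)$ with $p\in S$. By Proposition \ref{pr:fund}, the distribution $\int_Sk_{p,p}\,dS(p)$ satisfies the hypotheses of Proposition \ref{pr:unique}, and so
\begin{equation}\label{key}
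\int_Sk(z,w)\,dS(p)=0\qquad\text{in }\Omega_{2R}.
\end{equation}
This also holds for all smaller radii. Dividing by $A(R)$ and differentiating in $R$ gives $\int_S(k_z\di_\nu z+k_w\di_\nu w)\,dS=0$. Adding this to \eqref{green}, we find
\begin{equation}\label{ubp}
\delta(x,y)=2\int_Sk_z\,\di_\nu z\,dS(p).
\end{equation}

Let $h=z(o,\cdot)-\sn^2R$. On $S$ we have $\nabla h=2\sn R\cs R\,\nu$, and \eqref{transfer} gives
\[
2\sn R\cs R\;k_z\,\di_\nu z=V_x^hk-4h(x)(1-\kappa z)k_z .
\]
The first term on the right integrates to zero by \eqref{key}. Therefore
\begin{equation}\label{kernel}
\delta(x,y)=-\frac{4h(x)}{\sn R\cs R}\int_S(1-\kappa z)k_z\,dS(p)\qquad\text{in }\Omega_{2R}.
\end{equation}
By \eqref{filter}, this is \eqref{ball} in the sense of distributions near the given point $x$. Both sides are smooth there, so \eqref{ball} holds at $x$.

For the last assertion let $x=\exp_o\rho u$ and $y_0=\exp_o((2R-\rho)u)$. Put $\psi_y(p)=z(y,p)-z(x,p)$. For $p=\exp_oRv$, \eqref{cos} gives
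\[
\psi_{y_0}(p)=\sn(2R)\sn(2R-2\rho)\bigl[\cs(2R)(1-\ip uv)+\kappa|v'|^2\sn^2R\bigr].
\]
Since $|v'|^2\le2(1-\ip uv)$ and $\cs 2R=1-2\kappa\sn^2R>0$, the bracket is at least $\min(1,\cs2R)(1-\ip uv)$. So the only zero of $\psi_{y_0}$ on $S$ is a nondegenerate minimum at $v=u$. The minimum value $t(y)$ of $\psi_y$ is smooth near $y_0$, and $dt(y_0)=d_yz(y_0,\exp_oRu)\ne0$.

The leading term of $(1-\kappa z)k_z$ is a nowhere vanishing multiple of $\int_0^\infty\tau^{n-1}\cos(\tau\psi_y)\,d\tau$. By stationary phase in $p$, the integral in \eqref{kernel} equals $\operatorname{Re}\int_1^\infty e^{i\tau t(y)}\sigma(y,\tau)\,d\tau$ near $y_0$, up to a smooth function, where $\sigma$ is an elliptic symbol of order $(n-1)/2$. It is thus singular at $y_0$. Every small neighborhood of $y_0$ therefore supports an $f$ for which the right side of \eqref{ball} is nonzero, although $f(x)=0$.
\end{proof}

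\begin{proof}[Proof of Corollary \ref{cor}]
Here $R\,\di_\nu z=R^2-|x|^2+z$. Twice \eqref{ubp} minus \eqref{kernel} gives $\delta(x,y)=(4/R)\int_Szk_z\,dS$. Adding $2n/R$ times \eqref{key}, and using $\Delta_x=4z\di_z^2+2n\di_z$, we get
\[
\delta(x,y)=\frac{\epsilon_n}{4\pi^nR}\,\Delta_x\int_S\ell^{(n-2)}(z-w)\,dS(p)\qquad\text{in }\Omega_{2R}.
\]
This is the first formula. Since $\ell^{(n-2)}$ is even, $\Delta_x$ may be replaced by $\Delta_y$, which gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ell}}

We shall carry \eqref{key} from a ball to an ellipsoid by deformation. On the diagonal we need the following form of the usual symbol computation (compare \cite{Bey}). It is valid on any Riemannian manifold.

\begin{pr}\label{pr:scale}
Let $g\in C_c^\infty(T_xX)$ and $f_\eps(\exp_xv)=g(v/\eps)$. Let $F$ be a classical pseudodifferential operator of integer order at most $n-1$ on an interval of radii, and let $\sigma(r,\tau)$ be the term of degree $n-1$ in its symbol. Then
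\[
\lim_{\eps\to0}(F\Ra f_\eps)(\exp_xr\omega,r)=\frac1{2\pi}\int_\R\sigma(r,\tau)\,\hat g(-\tau\omega)\,d\tau .
\]
The limit is uniform for $|\omega|=1$ and for $r$ in any compact subset of the interval which lies strictly between $0$ and the injectivity radius at $x$.
\end{pr}

\begin{proof}
For $p=\exp_xr\omega$ we have $d(p,\exp_xv)=r-\ip\omega v+O(|v|^2)$. Hence $G_\eps(s)=\eps^{1-n}(\Ra f_\eps)(p,r+\eps s)$ converges in $C_c^\infty(\R)$, uniformly in $p$, to $\int_{\ip\omega v=-s}g$. The Fourier transform of the limit is $\hat g(-\tau\omega)$. If $\tilde\sigma$ is the full symbol of $F$, then
\[
(F\Ra f_\eps)(p,r)=\frac1{2\pi}\int_\R\eps^{n-1}\tilde\sigma(r,\tau/\eps)\hat G_\eps(\tau)\,d\tau+O(\eps^n),
\]
and dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ell}]
On a geodesic through $x\in E$, the function $h$ has at most two zeros counted with multiplicity (per period $2L$, if $\kappa>0$). It becomes positive on each side of $x$ within distance less than $L$, so there is exactly one simple zero on each side. Thus $E$ is convex, $S=\{h=0\}$, and $\ip{\nabla h}{\nabla_pz(x,p)}>0$ on $S$.

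Suppose that $x\ne y$ lie in $E$ and that $z=w$ at $p\in S$. Then $\nabla_pz$ and $\nabla_pw$ are distinct vectors of equal length with positive normal components, so their tangential components differ. Hence $0$ is a regular value of $z-w$ on $S$. It follows that the distributions
\[
N=\int_X k\,\delta(h(p))\,dp,\qquad M=\int_X(1-\kappa z)k_z\,\delta(h(p))\,dp
\]
on $E\times E$, where $\delta(h)\,dp=dS/|\nabla h|$, are real analytic for $x\ne y$. They are also jointly analytic in any parameter on which $h$ depends analytically. Indeed, the analytic wave front set of the integrand is conormal to $\{z=w\}$, and so contains no covector annihilating the fibers of integration; see \cite[\S8.5]{Hor}.

By \eqref{transfer} and \eqref{euler}, formula \eqref{green} on $E\times E$ reads
\begin{equation}\label{E1}
\delta(x,y)=(V_x^h-V_y^h)N+4\kappa(n-1-m)h(y)N-4(h(x)+h(y))M .
\end{equation}
Here $h(x)+h(y)<0$. If $N=0$, then $\delta(x,y)=-8h(x)M$, which is \eqref{ell} by \eqref{filter}. So it suffices to show that $N=0$.

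For $g\in\Qu$ put $g*h=\ip{\nabla g}{\nabla h}+4\kappa gh$. This product preserves $\Qu$. That is clear if $\kappa=0$, and otherwise it follows from \eqref{transfer}, which gives
\[
g*z(q,\cdot)=V_q^gz(q,\cdot)+4g-4g(q)(1-\kappa z(q,\cdot)).
\]
For $x\ne y$, expand the identity $\int_X\operatorname{div}_p(k\,\delta(h)\nabla g)\,dp=0$. By \eqref{lapz}, \eqref{transfer} and \eqref{euler}, the three terms are governed by
\begin{align*}
\ip{\nabla g}{\nabla\delta(h)}&=(g*h)\,\delta'(h)+4\kappa g\,\delta(h),\\
\Delta g&=-4\kappa(n-m)g+\text{const},\\
V_p^gk&=(V_x^g+V_y^g)k+4\kappa(n-1-m)(g(p)-g(y))k\\
&\qquad-4(g(x)-g(y))(1-\kappa z)k_z .
\end{align*}
The multiples of $g(p)k\,\delta(h)$ cancel. If $\di_{g*h}$ denotes the derivative with respect to $h$ in the direction $g*h$, we are left with
\begin{equation}\label{E2}
\di_{g*h}N+(V_x^g+V_y^g)N-4(g(x)-g(y))M=c_g(y)N ,
\end{equation}
where $c_g$ is smooth and depends linearly on $g$.

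Choose $o\in E$ and $h_0=z(o,\cdot)-c$, with $c>0$ so small that the ball $\{h_0\le0\}$ lies in $E$ and has radius less than $L/2$. We can arrange that $(g,\lambda)\mapsto g*h_0+\lambda h_0$ maps $\Qu\times\R$ onto $\Qu$. If $\kappa=0$ this holds because $g*h_0=2\ip{\,\cdot-o}{\nabla g}$. If $\kappa\ne0$, the map $g\mapsto g*z(o,\cdot)-4\kappa cg$ is invertible for all but finitely many $c$.

The functions $h_t=(1-t)h_0+th$, $0\le t\le1$, define ellipsoids $E_t$ with $E_0\subset E_t\subset E$. For small $t$ we can write $\di_th_t=g_t*h_t+\lambda_th_t$ with $g_t,\lambda_t$ smooth in $t$. Use \eqref{E1} to eliminate $M$ from \eqref{E2}, and note that $\di_hN=-N$. For small $t$ and $x\ne y$, the function $N(t,x,y)$ belonging to $h_t$ then satisfies an equation
\[
\di_tN+\mathcal VN=\chi N ,
\]
where $\mathcal V$ is a real vector field in $(x,y)$, and $\mathcal V$ and $\chi$ are smooth in $(t,x,y)$. By \eqref{key}, $N(0,\cdot,\cdot)=0$. Integration along characteristics shows that $N$ vanishes on a nonempty open subset of
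\[
\{(t,x,y):0\le t\le1,\ x,y\in E_t,\ x\ne y\}.
\]
This set is connected and $N$ is analytic on it, so $N$ vanishes on all of it.

At $t=1$, therefore, $N$ is supported on the diagonal. For each $x\in E$ the functional
\[
f\mapsto\int_S\bigl(D^{l-1}(\cs r)^{2m}D^{n-l}\Lambda\Ra f\bigr)(p,d(x,p))\,\frac{dS(p)}{|\nabla h(p)|}
\]
is then a linear combination of derivatives of $f$ at $x$. The filter here has order $n-2$, so by Proposition \ref{pr:scale} the functional tends to zero on every family $f_\eps$. All its coefficients vanish, and $N=0$.
\end{proof}

\section{The Converse}\label{sec:conv}

We begin by turning \eqref{general} into an identity for the chords of a small, strictly convex ball $B$ with center $o$. Let $\Theta(x,y)$ be the volume density at $y$ in normal coordinates centered at $x$. It is symmetric in $x$ and $y$ \cite[Ch.~6]{Bes}. For $x\in B$ and a unit vector $\omega$ at $x$, let $p_\pm=\exp_x(\pm r_\pm\omega)$ be the ends of the corresponding chord. Let $c_\pm>0$ be the cosines of the angles between the chord and the normals to $S$ there.

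Apply \eqref{general} to $f_\eps$ with $g$ even, and use Proposition \ref{pr:scale}. Only $\di_r^{2j}F$ contributes to the limit. Let $\sigma$ be its principal symbol, and put
\[
\beta(r)=\tfrac12(2\pi r)^{n-1}\bigl(\sigma(r,1)+\sigma(r,-1)\bigr).
\]
Since $dS(p_+)=r_+^{n-1}\Theta(x,p_+)c_+^{-1}d\omega$, the limit is
\[
W(x)g(0)=\frac{2}{(2\pi)^n}\int_{|\omega|=1}\frac{\beta(r_+)\Theta(x,p_+)}{c_+}\int_0^\infty\hat g(\tau\omega)\tau^{n-1}\,d\tau\,d\omega .
\]
Comparison with the Fourier inversion formula shows that, for all $x$ and $\omega$,
\begin{equation}\label{chord}
\frac{\beta(r_+)\Theta(x,p_+)}{c_+}+\frac{\beta(r_-)\Theta(x,p_-)}{c_-}=W(x)\ne0 .
\end{equation}
In the next two propositions we assume condition 1 of Theorem \ref{thm:conv}. Thus for each $o$, \eqref{chord} holds along a sequence $R\to0$, with $\beta$ and $W$ depending on $o$ and $R$.

\begin{pr}\label{pr:harm}
$X$ is real analytic and harmonic. That is, $\Theta(x,y)=\vartheta(d(x,y))$ near the diagonal, for an even analytic function $\vartheta$.
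\end{pr}

\begin{proof}
Write $\Theta(x,\exp_xt\omega)\sim\sum\vartheta_i(x,\omega)t^i$. Here $\vartheta_0=1$, $\vartheta_1=0$, and $\vartheta_i$ is a homogeneous polynomial of degree $i$ in $\omega$. Suppose that some $\vartheta_i(x,\cdot)$ is not constant on the unit sphere, and let $i\ge2$ be least with this property. Choose $o$ and orthonormal $e,v\in T_oX$ with $\di_v\vartheta_i(o,e)\ne0$.

Rescale the balls about $o$ to radius one, and rescale the variable of $\beta$ accordingly. In normal coordinates the metrics converge smoothly to the Euclidean metric. By \eqref{chord} at $o$, we have $\beta(1)\ne0$. Normalize the $4$-jet of $\beta$ at $r=1$ to have length one, and pass to a convergent subsequence. Let $\beta_0$ be a polynomial with the limiting jet. We show that this jet is zero, which is a contradiction.

For a fixed coordinate direction $\omega$, the Taylor polynomial of degree four at $x=0$ of the left side of \eqref{chord} is linear in the jet of $\beta$. It does not depend on $\omega$. In the limit the same is true of
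\[
\frac{\beta_0(\lambda-t)+\beta_0(\lambda+t)}{\lambda},\qquad t=\ip x\omega,\quad\lambda=(1-|x|^2+t^2)^{1/2}.
\]
The coefficients of $t^2$, $t^2|x|^2$ and $t^4$ must vanish. They are $\beta_0''(1)$, $-\frac12\beta_0'''(1)$ and $\frac1{12}\beta_0''''(1)$, each plus a combination of lower derivatives. The jets satisfying these three conditions form a two-dimensional space. For $r$ and $1/r$ the displayed expression is $2$ and $2/(1-|x|^2)$, so their jets span this space. Hence $\beta_0=\alpha_1r+\alpha_2/r+O((r-1)^5)$.

Next take $x=se$, and differentiate \eqref{chord} as $\omega$ turns from $e$ toward the parallel translate of $v$. The quantities $r_\pm$ and $c_\pm$ are stationary, because the chord is a diameter. Dividing by $R^i\di_v\vartheta_i(o,e)$, we obtain
\[
\beta(1-s)(1-s)^iA_+(s)+(-1)^i\beta(1+s)(1+s)^iA_-(s)=0 ,
\]
where $A_\pm\to1$ with all derivatives as $R\to0$. Put $H=\alpha_1r^{i+1}+\alpha_2r^{i-1}$. In the limit, $H(1)=H''(1)=0$ if $i$ is even, and $H'(1)=H'''(1)=0$ if $i$ is odd. These linear systems for $(\alpha_1,\alpha_2)$ have determinants $2-4i$ and $(i^2-1)(6-4i)$. So $\alpha_1=\alpha_2=0$, as claimed.

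Thus each $\vartheta_i$ depends only on $x$. By the symmetry of $\Theta$, the series $\sum\vartheta_i(\gamma(0))t^i$ and $\sum\vartheta_i(\gamma(t))t^i$ agree along every geodesic $\gamma$. If $\vartheta_i$ were the first nonconstant coefficient, the terms in $t^{i+1}$ would give $d\vartheta_i=0$. So all the $\vartheta_i$ are constant. Since $\vartheta_2=-\operatorname{Ric}(\omega,\omega)/6$, the manifold is Einstein, with constant curvature if $n=2$. Einstein metrics are analytic in normal coordinates \cite{DK}, so the series converges to $\Theta$.
\end{proof}

Let $\gamma$ be a unit speed geodesic. For small $t\ne0$, let $\eta(\tau,t)$ be $\sgn t$ times the Hessian of $d(\cdot,\gamma(\tau+t))$ at $\gamma(\tau)$. We regard it as a symmetric matrix in a parallel orthonormal frame of $\gamma'^\perp$. It satisfies the Riccati equation $(\di_\tau-\di_t)\eta=\eta^2+\mathcal J$, where $\mathcal J(\tau)$ is the Jacobi operator. Writing $\eta=t^{-1}I+\sum_{i\ge1}\eta_i(\tau)t^i$, we get Ledger's recursion (see \cite[Ch.~6]{Bes})
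\begin{equation}\label{ledger}
\eta_1=-\tfrac13\mathcal J,\qquad (i+3)\eta_{i+1}=\eta_i'-\sum_{j=1}^{i-1}\eta_j\eta_{i-j}.
\end{equation}

Put $P=\eta_1$ and $Y=\eta_2=P'/4$. By Proposition \ref{pr:harm}, $\tr\eta=(n-1)/t+\vartheta'/\vartheta$ does not depend on $\tau$. Hence $\tr P$ is constant and $\tr Y=0$. Then \eqref{ledger} with $i=2$ shows that $\tr P^2$ is constant, so $\tr PY=0$. If $Y$ is not identically zero, there is an interval on which $Y\ne0$ and $P$ is not scalar. On such an interval $I$, $P$ and $Y$ are linearly independent.

\begin{pr}\label{pr:eta}
At any $\tau$ where $I,P,Y$ are linearly independent, we have $\eta=\ph_0I+\ph_1P+\ph_2Y$ with real functions
\begin{gather*}
\ph_0=t^{-1}+at^3+a_5t^5+\cdots,\qquad \ph_1=t+bt^3+b_5t^5+\cdots,\\
\ph_2=t^2+ct^4+c_6t^6+\cdots,
\end{gather*}
the first two odd and the last even. Their coefficients satisfy
\begin{equation}\label{coef}
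c=-b,\qquad b_5=3c_6,\qquad a=4b^2-8c_6 .
\end{equation}
\end{pr}

\begin{proof}
Take a small ball about $o=\gamma(\tau)$ for which \eqref{chord} holds, and put $\mu=\beta\vartheta$. Applied to diameters, \eqref{chord} shows that $W$ is a function of $s=d(o,x)$, namely $W(s)=\mu(R-s)+\mu(R+s)$. We use this formula for $|s|<R$, and put $G(s)=\mu(R-s)-\mu(R+s)$.

Let $v\perp\gamma'(\tau)$ be a unit vector, and let $\ph(t)=\ip{\eta(\tau,t)v}v$. Let $\gamma_\eps$ be the geodesic from $\exp_o\eps v$ whose initial velocity is the parallel translate of $\gamma'(\tau)$. The function $\eps'\mapsto d(\exp_o\eps'v,\gamma_\eps(t))$ has the critical value $|t|$ at $\eps'=\eps$. Taylor's formula gives
\[
\sgn t\;d(o,\gamma_\eps(t))=t+\tfrac12\eps^2\ph(t)+O(\eps^3),
\]
smoothly in $t\ne0$. For the chord $\gamma_\eps$ and the point $x=\gamma_\eps(s)$ we thus have, up to $O(\eps^3)$,
\[
r_\pm=R\mp s\mp\tfrac12\eps^2\ph(\pm R),\qquad c_\pm=1+\tfrac12\eps^2\ph'(\pm R).
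\]
For $0<|s|<R$, the terms in $\eps^2$ of \eqref{chord} give
\begin{align*}
W'(s)\ph(s)={}&-\mu'(R-s)\ph(R)-\mu(R-s)\ph'(R)\\
&+\mu'(R+s)\ph(-R)-\mu(R+s)\ph'(-R).
\end{align*}
This equation is linear in $\ph$ and is preserved by $\ph(t)\mapsto\ph(-t)$. So it holds for the odd and even parts of every entry of $\eta$, and for these it reads
\begin{align}
W'(s)\ph(s)&=G'(s)\ph(R)-W(s)\ph'(R)&&(\ph\text{ odd}),\label{odd}\\
W'(s)(\ph(s)-\ph(R))&=-G(s)\ph'(R)&&(\ph\text{ even}).\label{even}
\end{align}

Since $\eta=t^{-1}I+tP+t^2Y+O(t^3)$ with $I,P,Y$ independent, linear combinations of the entries yield odd solutions $\ph_0=t^{-1}+O(t^3)$ and $\ph_1=t+O(t^3)$, and an even solution $\ph_2=t^2+O(t^4)$. These do not depend on $R$. Put
\[
u(R,s)=\ph_0(s)\ph_1(R)-\ph_1(s)\ph_0(R),\qquad J=\ph_0\ph_1'-\ph_0'\ph_1=2/t+O(t).
\]
From \eqref{odd},
\begin{equation}\label{elim}
W'u=WJ(R),\qquad W'u_R=G'J(R).
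\end{equation}
In particular $W'$ and $u$ do not vanish for $0<s<R$, when $R$ is small. A solution of \eqref{odd} or \eqref{even} is therefore determined by $\ph(R)$ and $\ph'(R)$. So the odd solutions are spanned by $\ph_0,\ph_1$, and the even ones by $1,\ph_2$. The entries of $\eta-\ph_0I-\ph_1P-\ph_2Y$ are solutions and are $O(t^3)$, so they vanish.

Differentiate \eqref{even} in $s$ with $\ph=\ph_2$. Eliminating $G'/W'$ and $W''/W'$ by \eqref{elim}, we find
\[
\frac{u_R\,\ph_2'(R)}{J(R)}+\frac{J(R)-u_s}{u}\bigl(\ph_2(s)-\ph_2(R)\bigr)+\ph_2'(s)=0 .
\]
The filter no longer appears. The left side is meromorphic near $(R,s)=(0,0)$, and vanishes for $0<s<R$ along a sequence $R\to0$. Hence it vanishes identically. Taking its limit as $R\to0$, and separately its residue at $s=0$, we obtain
\[
\ph_1^2+\ph_1\ph_2'=(\ph_1'+2)\ph_2,\qquad \ph_1'\ph_2'=J\ph_2 .
\]
The terms in $t^4$ and $t^6$ of the first equation give $b+c=0$ and $b^2+bc+3c_6=b_5$. Since $J=2/t+4bt+(6b_5-2a)t^3+\cdots$, the terms in $t^5$ of the second give $a+2b_5+4bc+2c_6=0$. These relations are equivalent to \eqref{coef}.
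\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
The operator $\F$ is classical of order $n-1$. So condition 2 implies condition 1, by Theorem \ref{thm:ball}.

Assume condition 1, and suppose that $Y$ is not identically zero on some geodesic. Then Proposition \ref{pr:eta} applies on an interval of $\tau$. There
\[
\eta_3=aI+bP,\qquad\eta_4=-bY,\qquad\eta_5=a_5I+b_5P,\qquad\eta_6=c_6Y,
\]
and the coefficients are smooth in $\tau$ by linear independence. In \eqref{ledger} with $i=5$ the multiples of $PY+YP$ cancel, leaving
\[
8c_6Y=a_5'I+b_5'P+(4b_5-2a)Y .
\]
Thus $b_5$ is constant and $8c_6=4b_5-2a$. With \eqref{coef} this gives $a=\frac45b^2$ and $b_5=\frac65b^2$, so $a$ and $b$ are constant. Put $Z=P-5bI$. The cases $i=1,2,3$ of \eqref{ledger} now read
\[
Z'=4Y,\qquad Y'=Z^2+15bZ+54b^2I,\qquad ZY+YZ=0 .
\]
Differentiating the last relation, we get
\[
4Y^2+15bZ^2=-(Z^3+54b^2Z).
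\]
The matrix $Y$ commutes with the left side and anticommutes with the right, so $Y(Z^3+54b^2Z)=0$. As $Z$ is real and symmetric and $b$ is real, $Z^3+54b^2Z$ has the same range as $Z$. Hence $YZ=0$, and the last display gives $Y^3=0$. Since $Y$ is symmetric, $Y=0$, a contradiction.

The Jacobi operator is therefore parallel along every geodesic, which means that $X$ is locally symmetric \cite[Ch.~2]{Bes}. A locally symmetric harmonic manifold is flat or of rank one \cite{Led,Esc}. This is condition 2.
\end{proof}

\end{document}
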